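\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Bounded sums: critical bound and amenability]{Infinite paths with bounded sums on $\Z^2$: the size of the critical bound and the role of amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each edge $e$ of $\Z^2$ carries an independent weight $X_e$ and a random, possibly biased, orientation. A path adds or subtracts $X_e$ according to whether it follows or opposes the orientation. De Santis and Piccioni proved that some infinite self-avoiding path has bounded partial sums, so that the critical bound $M_c$ is finite. We give upper and lower estimates for $M_c$ by one explicit function of the law, with constants that depend neither on the law nor on the bias. They determine $M_c$ up to a constant factor whenever the median of $|X_e|$ is comparable to a fixed higher quantile. In particular $M_c\le C\|X_e\|_\infty$ with an absolute constant $C$. For symmetric increments we obtain the optimal value $C=1$. We then let the weights take values in a locally compact second countable group. If the orientation is not deterministic, bounded paths exist for every law if and only if the group is amenable, and they can then be taken monotone.
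\end{abstract}

\maketitle

\section{Introduction}

The question studied here goes back to Booth and Meester \cite{BM}. They placed independent signs on the vertices of $\Z^2$ and asked whether an infinite self-avoiding path can keep its partial sums bounded. It can when the signs are nearly fair, and it cannot when they are strongly biased. De Santis and Piccioni \cite{DP} put the weights on the edges and let the contribution of an edge change sign with the direction of crossing. Their main result, \cite[Theorem 1]{DP}, is that a bounded path then exists for every law and every bias: a certain critical constant $M_c$ is always finite.

That theorem does not say how large $M_c$ is. Theorem \ref{size} below estimates $M_c$ from both sides. The estimate reflects a competition. When the increments have a nonzero mean, a bounded path is confined to a strip, which large weights eventually block. The path survives if the fluctuations of the weights let it move the strip sideways before this happens. For bounded weights we get $M_c\le C\|X_e\|_\infty$, however weak the fluctuations are. Theorem \ref{sharp} gives the best constant for symmetric increments.

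It is also natural to ask which property of $\R$ makes the theorem of \cite{DP} true. The proof there uses the order of $\R$ and the central limit theorem. Theorem \ref{groups} shows that, apart from the case of a deterministic orientation, the relevant property is exactly amenability. Thus the theorem holds for weights in $\R^k$, for any $k$, and in all solvable groups. The closest earlier results of this kind concern trees. Benjamini and Peres \cite{BP1} showed that a Markov chain indexed by a tree has a bounded ray precisely when the branching number exceeds the inverse spectral radius; see also \cite{BP2}. Their criterion gives no bounded path here, because every infinite subtree of $\Z^2$ has branching number one.

From \cite{DP} we take the scheme of the real-valued construction: blocks aligned with the direction of zero mean, parallel crossings with sums of both signs, and a comparison with oriented percolation. We run it inside the cluster of small weights, on scales chosen to match the lower bound. For groups there are no signs to choose, and the steering is done instead by Lemma \ref{comb}.

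Section 2 contains the definitions and statements. Section 3 gives two lemmas, one on percolation and one on amenable groups. The blocks are built in Section 4, and the proofs are completed in Section 5.

\section{Main results}

Let $(X_e)$ be i.i.d.\ real variables with law $\cL\ne\delta_0$, indexed by the edges of $\Z^2$. Let $(Y_e)$ be independent signs, independent of $(X_e)$, with $\mP(Y_e=1)=p_o$ for horizontal edges and $\mP(Y_e=1)=p_v$ for vertical edges. Reflecting and exchanging the axes, we always assume
\[
1/2\le p_o\le p_v\le 1 .
\]
The \emph{increment} of $e$ is $\xi_e=Y_eX_e$ when $e$ is crossed rightward or upward, and $-\xi_e$ otherwise. Write $S_n(\gamma)$ for the sum of the first $n$ increments of a path $\gamma$, and $S(\gamma)$ for the total sum of a finite path. Let $\Gamma_O$ be the set of infinite self-avoiding paths from the origin $O$. The constant of \cite{DP} is
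\[
M_c=\inf\Big\{M:\ \mP\big(\exists\,\gamma\in\Gamma_O:\ \sup_n|S_n(\gamma)|\le M\big)>0\Big\}.
\]

For $t\ge0$ put $\eps(t)=\mP(|X_e|>t)$. When $\eps(t)<1$, put
\[
a(t)=\max_e\big|\E(\xi_e\mid |X_e|\le t)\big|,\qquad
\sigma(t)^2=\max_e \operatorname{Var}(\xi_e\mid |X_e|\le t),
\]
the maxima being over the two types of edge, and
\[
\Phi(t)=t+a(t)\,\frac{\log^+\big(a(t)/\sigma(t)\big)}{\log\big(1/\eps(t)\big)} .
\]
The second term is $0$ if $a(t)=0$ or $\eps(t)=0$. Otherwise it is $+\infty$ if $\sigma(t)=0$.

\begin{theorem}\label{size}
There are an absolute constant $C_0$ and, for each $\theta\in(0,1/2)$, a constant $C_\theta\ge1$ such that for all $p_o$, $p_v$ and $\cL$:
\begin{itemize}
\item[i.] $M_c\le C_\theta\,\Phi(t)$ whenever $\eps(t)\le\theta$;
\item[ii.] every $t>2M_c$ satisfies $\eps(t)<1/2$ and $\Phi(t)\le C_0\,t$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1]{DP}, since for large $t$ either $\eps(t)=0$ or $\sigma(t)>0$. In terms of the quantiles $q_\theta=\min\{t\ge0:\eps(t)\le\theta\}$, the two items give
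\begin{equation}\label{twosided}
\frac1{2C_0}\inf_{t\ge q_\theta}\Phi(t)\ \le\ \max\{M_c,q_\theta\}\ \le\ C_\theta\inf_{t\ge q_\theta}\Phi(t),
\qquad M_c\ge \frac{q_{1/2}}2 .
\end{equation}
So $M_c$ is known up to a constant factor as soon as $q_\theta$ is comparable to the median $q_{1/2}$. Some restriction near the median is needed for this formula: $C_\theta$ cannot stay bounded as $\theta\uparrow1/2$ (Remark \ref{median}).

\begin{corollary}\label{cor}
There is an absolute constant $C$ such that $M_c\le C\|X_e\|_\infty$ for all $p_o,p_v,\cL$. If $p_o<1$ and $0<\theta<1/2$, then for every law
\[
M_c\le C'_\theta\; q_\theta\,\log\frac1{1-p_o},
\]
where $C'_\theta$ depends only on $\theta$.
\end{corollary}

\begin{proof}
For the first claim take $t=\|X_e\|_\infty$. For the second take $t=q_\theta$, and use $a\le t$ and $\sigma^2\ge4p_o(1-p_o)a^2\ge(1-p_o)a^2$.
\end{proof}

The logarithm is of the right order. Let $p_o=p_v=1-\delta$, and let $X_e$ equal $1$ with probability $3/4$ and $A>1$ otherwise. Then \eqref{twosided} shows that $M_c$ is within absolute constant factors of $\min\{A,\log(1/\delta)\}$.

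\begin{theorem}\label{sharp}
If $p_o=p_v=1/2$, or if $\cL$ is symmetric, then $M_c\le\|X_e\|_\infty$.
\end{theorem}

Equality holds when $|X_e|$ is constant, as the first step of any path shows. We do not know whether Corollary \ref{cor} holds with $C=1$ for biased increments.

Now let $\cL$ be a law on a locally compact second countable group $G$. The increment of $e$ is $X_e^{Y_e}$ rightward or upward, and $X_e^{-Y_e}$ otherwise. Let $S_n(\gamma)$ be the product, from left to right, of the first $n$ increments. A path is \emph{bounded} if $\{S_n(\gamma):n\ge1\}$ is relatively compact. It is \emph{monotone} if all its steps go rightward or downward; such a path is self-avoiding.

\begin{theorem}\label{groups}
\leavevmode
\begin{itemize}
\item[i.] If $G$ is amenable and $(p_o,p_v)\ne(1,1)$, then for every law $\cL$ on $G$ there is, with positive probability, an infinite bounded monotone path from $O$.
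\item[ii.] If $G$ is not amenable, there is a law $\cL$ such that, for all $p_o,p_v$, almost surely no path of $\Gamma_O$ is bounded.
\item[iii.] If $p_o=p_v=1$, there is a law on the amenable group $\Z^2$ for which almost surely no path of $\Gamma_O$ is bounded.
\end{itemize}
\end{theorem}

Even for $G=\R$, item i.\ adds monotonicity to the conclusion of \cite{DP}.

\section{Preliminary lemmas}

We use the following facts on bond percolation on $\Z^2$, all found in \cite{G}. An infinite cluster exists if and only if the parameter exceeds $1/2$. Below $1/2$, the origin is connected to distance $r$ with probability at most $e^{-\psi r}$, where $\psi>0$ depends on the parameter.

We also use the domination theorem of \cite{LSS}. For every $k$ and $p<1$ there is $\delta>0$ with the following property. Any $k$-dependent family of $\{0,1\}$-valued variables, indexed by a subset of $\Z^2$ and with means at least $1-\delta$, dominates an i.i.d.\ family with mean $p$. Here $k$-dependent means that subfamilies at $\ell^\infty$ distance greater than $k$ are independent.

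The first lemma is a uniform version of a standard estimate, proved by the sprinkling argument of \cite{ACCFR}.

\begin{lemma}\label{short}
For $\theta\in(0,1/2)$ there are $c_1,\Lambda>0$ such that the following holds. Let edges be closed independently with probability $\eps\le\theta$. Then for every integer $r\ge1$, with probability at least $1-2r\eps^{c_1r}$, a $2r\times r$ rectangle has a lengthwise open crossing with at most $\Lambda r$ edges.
\end{lemma}

\begin{proof}
We may assume $\eps>0$. Fix $c_0\in(0,1]$ with $(1+c_0)\theta<1/2$, and close each open edge independently with probability $c_0\eps$. If no crossing remains, one of $2r$ dual vertices is joined to distance $r$ by a closed dual path. By path counting and exponential decay, this has probability at most
\[
2r\min\{(8\eps)^r,e^{-\psi r}\}\le 2r\eps^{2c_1r}
\]
for some $c_1=c_1(\theta)>0$. Here we use the first term for $\eps\le1/64$ and the second otherwise.

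Choose $c_2\in(0,1)$ with $(c_0\eps)^{c_2}\ge\eps^{c_1}$ for all $\eps\le1/2$. Suppose the original configuration has at most $c_2r$ edge-disjoint open crossings. By Menger's theorem, some set of at most $c_2r$ edges meets all open crossings, and it gets closed with probability at least $\eps^{c_1r}$. So this case has probability at most $2r\eps^{c_1r}$. In the opposite case some crossing has at most $7r/c_2$ edges, because the rectangle has at most $7r^2$.
\end{proof}

Let $\lambda$ be a right Haar measure on $G$. If $G$ is amenable it satisfies F{\o}lner's condition \cite[Chapter 4]{Pat}: for every compact $K\subset G$ and $\eta>0$ there is a compact $U$ with $\lambda(U)>0$ and $\lambda(Ug\triangle U)\le\eta\lambda(U)$ for all $g\in K$. A law on $G$ is \emph{symmetric} if it is invariant under inversion.

The next lemma concerns a comb, with spine steps $A_j$ and teeth $B_j$. It provides a bounded set $F$ such that, from \emph{every} point of $F$, some tooth is likely to end in $F$. The deletion procedure in the proof imitates the classical extraction of a subgraph of large minimum degree from a graph of large average degree.

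\begin{lemma}\label{comb}
For every $\delta\in(0,1)$ there is an integer $m$ with the following property. Let $G$ be amenable and let $\alpha,\beta_1,\dots,\beta_m$ be symmetric laws on $G$. Then there is a nonempty relatively compact Borel set $F$ such that
\[
\mP(sA_1\cdots A_jB_j\in F\text{ for some }1\le j\le m)\ge1-2\delta\qquad\text{for all }s\in F,
\]
whenever $A_j$ has law $\alpha$, $B_j$ has law $\beta_j*\beta_j$, and the $m+1$ random elements
\begin{equation}\label{indep}
A_1,\ (A_2,B_1),\ \dots,\ (A_m,B_{m-1}),\ B_m
\end{equation}
are independent.
\end{lemma}

\begin{proof}
Let $q=\lceil32/\delta^2\rceil$. Choose $b>0$ with $q\sqrt{2b}\le\delta/4$, and then an integer $k$ with $(1-b)^k\le\delta$. Put $m=qk$ and $\eta=\delta/(4m)$. By F{\o}lner's condition and tightness, after rescaling $\lambda$, there is a compact $U$ with $\lambda(U)=1$ and
\begin{equation}\label{folner}
\int\lambda(Ug\triangle U)\,\nu(dg)\le\eta\qquad\text{for }\nu=\alpha,\beta_1,\dots,\beta_m .
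\end{equation}
For a Borel set $F$ define $F^{(j)}=\{s\in G:\mP(sB_j\in F)\ge b\}$ and
\[
\Psi(F)=\Big\{s\in F:\ \mP\big(sA_1\cdots A_j\in F^{(j)}\text{ for at least $k$ indices }j\in[1,m]\big)\ge1-\delta\Big\}.
\]
These sets depend only on $F$, $\alpha$ and the $\beta_j$. Let $F_0=U$, $F_{l+1}=\Psi(F_l)$ and $F=\bigcap_lF_l$. Continuity of probabilities along decreasing sequences gives $\Psi(F)=F$.

Let $s\in F$. Each index $j$ with $sA_1\cdots A_j\in F^{(j)}$ gives a trial, which succeeds if $sA_1\cdots A_jB_j\in F$. The first $j$ elements of \eqref{indep} determine whether $j$ gives a trial, as well as all earlier outcomes. Given these elements, the trial succeeds with probability at least $b$. So the probability of no success is at most $\delta+(1-b)^k\le2\delta$.

It remains to prove that $F\ne\emptyset$. Suppose the contrary. Define the rank $R(s)=\max\{l:s\in F_l\}$ for $s\in U$, and $R=-1$ outside $U$. Let
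\[
U_j=\{s\in U:\ \mP(R(sB_j)\ge R(s))<b\}.
\]
Let $Q$ be the $\sigma$-finite law of the two-sided walk $(s_j)_{j\in\Z}$, where $s_0$ is distributed according to $\lambda$ and $s_j=s_{j-1}A_j$ with i.i.d.\ steps of law $\alpha$. This measure is shift invariant. Given $s_0$, the past and the future are independent, and by symmetry they have the same law.

If $s_0\in U$, $R(s_j)\ge R(s_0)$ and $s_j\notin U_j$, then $s_j\in F_{R(s_0)}^{(j)}$. Since $s_0\notin\Psi(F_{R(s_0)})$, with conditional probability greater than $\delta$ there are fewer than $k$ such indices $j\in[1,m]$. Hence
\begin{equation}\label{contra}
Q(E')+Q(E'')>\delta,
\end{equation}
where
\begin{align*}
E'&=\big\{s_0\in U,\ \#\{j\in[1,m]:R(s_j)\ge R(s_0)\}<2k\big\},\\
E''&=\big\{\#\{j\in[1,m]:s_j\in U_j\}>k\big\}.
\end{align*}

To bound $Q(E')$, let $E_i$ be the event that $s_i\in U$ and fewer than $4k$ indices $j$ with $0<|j-i|\le m$ have $R(s_j)\ge R(s_i)$. At most $4k$ of $E_1,\dots,E_m$ occur, as one sees by taking an occurring $E_i$ with minimal $R(s_i)$. Splitting according to the first visit to $U$ and using \eqref{folner}, we get
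\[
mQ(E_0)\le4k\,Q(s_i\in U\text{ for some }i\in[1,m])\le4k(1+m\eta)\le8k .
\]
By Cauchy--Schwarz and the conditional independence of past and future,
\[
Q(E')^2\le\int_UQ(E'\mid s_0=s)^2\,\lambda(ds)\le Q(E_0)\le8/q\le\delta^2/4 .
\]

To bound $Q(E'')$, let $P_jf(s)=\int f(sg)\beta_j(dg)$, a self-adjoint operator on $L^2(\lambda)$. When $s$ is distributed according to $\lambda$, the law of $(s,sB_j)$ is invariant under exchange of the coordinates. Therefore
\[
\|P_j1_{U_j}\|_2^2=\int_{U_j}\mP(sB_j\in U_j)\,\lambda(ds)
\le2\int_{U_j}\mP(R(sB_j)\ge R(s))\,\lambda(ds)\le2b .
\]
On the other hand $\|P_j1_{U_j}\|_2\ge\langle P_j1_{U_j},1_U\rangle\ge\lambda(U_j)-\eta$, by \eqref{folner}. Markov's inequality now gives
\[
Q(E'')\le k^{-1}\sum_j\lambda(U_j)\le q(\eta+\sqrt{2b})\le\delta/2 .
\]
The two bounds contradict \eqref{contra}.
\end{proof}

\section{Tessellations and good blocks}

Both constructions are indexed by the oriented graph with \emph{sites} $(i,j)\in\Z^2$, where $i\ge0$ and $i+j$ is even, and \emph{arcs} $(i,j)\to(i+1,j\pm1)$.

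\subsection{Real weights}
Fix $t$ with $\eps(t)<1/2$, and drop $t$ from $\eps,a,\sigma$. Note that $a,\sigma\le t$. Call $e$ \emph{open} if $|X_e|\le t$, and let $\mu_e=\E(\xi_e\mid e\text{ is open})$. As in \cite{DP}, put $\rho=(2p_o-1)/(2p_v-1)\in[0,1]$, with $\rho=0$ if $p_v=1/2$. We use the coordinates $x$ and $z=y+\rho x$.

For some $\mu$ with $|\mu|=a$ we have $\mu_e=\mu$ on vertical edges and $\mu_e=\rho\mu$ on horizontal ones. So an open path $\gamma$ from $u$ to $v$ satisfies
\begin{equation}\label{decomp}
S(\gamma)=\mu\,(z(v)-z(u))+\bar S(\gamma),
\end{equation}
where $\bar S$ is the sum computed with $\xi_e-\mu_e$ in place of $\xi_e$. Given the set of open edges, the variables $\xi_e-\mu_e$ on these edges are independent, centered and bounded by $2t$. Their variance is $\sigma^2$ on horizontal edges and at most $\sigma^2$ on vertical ones.

In the rest of this subsection $\eps\le\theta$ and $\sigma>0$. Given positive integers $N$, $r_0$ and $K\ge160$, set
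\begin{equation}\label{scales}
\begin{gathered}
r=r_0+\left\lceil\frac{4\log(t/\sigma)}{c_1\log(1/\eps)}\right\rceil,\qquad W=8Nr,\qquad H=t+W(a+\sigma),\\
L=\lceil(KH/\sigma)^2\rceil,\qquad s=\sigma\sqrt L,
\end{gathered}
\end{equation}
with $r=r_0$ if $\eps=0$. Then $L\ge K^2W^2$ and $KH\le s\le2KH$.

Tile the plane with the squares $ru+[0,r]^2$, $u\in\Z^2$. A \emph{domino} is a union of two squares with a common side. It is \emph{sound} if it has a crossing as in Lemma \ref{short}; we then select one by a fixed rule depending only on its open edges. For a segment $I$ of length $|I|\ge r$, consider the dominoes that contain a square meeting $I$. There are at most $72|I|/r$ of them. If all are sound, let $\mathcal C(I)$ be the union of their selected crossings.

The graph $\mathcal C(I)$ is connected, because horizontal and vertical crossings of a square intersect and adjacent squares share a domino. It has at most $72\Lambda|I|$ edges. Every point of $\mathcal C(I)$ differs from some point of $I$ by at most $2r$ in $x$ and $3r$ in $z$, and conversely.

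For a site $(i,j)$ take $I=\{x=iL,\ |z-jW|\le W+3r\}$. The \emph{post} of the site is a self-avoiding path in $\mathcal C(I)$ from $\{z\le(j-1)W\}$ to $\{z\ge(j+1)W\}$. It lies in $\{|x-iL|\le2r,\ |z-jW|\le2W\}$. By planarity it has the following property.
\begin{itemize}
\item[($*$)] Every path in the band $\{|z-jW|\le W\}$ from $\{x\le iL-2r\}$ to $\{x\ge iL+2r\}$ meets the post.
\end{itemize}
For an arc $(i,j)\to(i+1,j')$ and $1\le n\le N$, take
\[
I_n=\{z=W\min(j,j')+(8n-4)r,\quad iL-4r\le x\le(i+1)L+4r\}.
\]
The graphs $\mathcal C(I_n)$ are disjoint and lie in the bands of both sites. By ($*$) each meets both posts. The $n$th \emph{lane} is a shortest path in $\mathcal C(I_n)$ from the first post to the second. Posts and lanes are also selected by fixed rules. With $\Lambda'=216\Lambda$, a post has at most $\Lambda'W$ edges. A lane has at most $\Lambda'L$ edges, and at least $L-4r\ge L/4$ of them are horizontal.

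An arc is \emph{good} if:
\begin{itemize}
\item[(G1)] all dominoes needed to define its two posts and $N$ lanes are sound;
\item[(G2)] every subpath of either post has $|S|\le s/4$;
\item[(G3)] some lane has $S\ge s/4$ and some lane has $S\le-s/4$;
\item[(G4)] all partial sums of all lanes are at most $Ks$ in absolute value.
\end{itemize}

\begin{lemma}\label{goodarc}
For every $\delta>0$ one can choose $N,K,r_0$, depending only on $\theta$ and $\delta$, so that each arc is good with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Condition on a set of open edges satisfying (G1). This fixes the posts and lanes. On any of their subpaths, the first term of \eqref{decomp} is at most $4Wa\le s/8$ in absolute value.

The sum of $|\xi_e-\mu_e|$ over a post has mean at most $\Lambda'W\sigma\le\Lambda's/K$. By Markov's inequality, (G2) fails with probability at most $16\Lambda'/K$.

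On a lane, the variance $v$ of $\bar S$ lies in $[s^2/4,\Lambda's^2]$. By the Berry--Esseen inequality, each of the events $\bar S\ge\sqrt v$ and $\bar S\le-\sqrt v$ has probability at least
\[
0.15-2t/\sqrt v\ge0.15-4/K\ge1/8 .
\]
The lanes are disjoint, so (G3) fails with probability at most $2(7/8)^N$. By Kolmogorov's inequality at level $Ks/2$, (G4) fails with probability at most $4N\Lambda'/K^2$. Choose $N$, and then $K$, so that these three bounds add up to at most $\delta/2$.

Finally, (G1) involves at most $216NL/r$ dominoes, so it fails with probability at most $432NL\eps^{c_1r}$. Since $H\le3Wt$, we have $L\le2(24KNr)^2(t/\sigma)^2$. The choice of $r$ gives $\eps^{c_1r/2}\le(\sigma/t)^2$. Thus (G1) fails with probability at most $C(N,K)\,r^22^{-c_1r/2}$, which is below $\delta/2$ if $r_0$ is large.
\end{proof}

\subsection{Weights in a group}
Here $G$ is amenable and $p_o<1$. We first define monotone random paths whose direction can be steered while their increments stay exactly symmetric.

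Attach to each vertex $u$ the edge $e$ to its right and the edge $e'$ below it. When crossed from $u$, their exponents are $Y_e$ and $-Y_{e'}$. Both exponents are $+1$ with probability $p_o(1-p_v)\le1/2$, and both are $-1$ with probability $(1-p_o)p_v\in(0,1/2]$. Let $\kappa>0$ be the sum of these two probabilities. Since both are at most $1/2$, an extra coin at $u$ lets us define a \emph{fair} sign $\zeta_u$ that equals the common exponent whenever the two agree. The data $(X_e,Y_e,X_{e'},Y_{e'},\zeta_u)$ are i.i.d.\ over the vertices; we call them the \emph{environment}.

A \emph{walker of velocity} $v\in[-\kappa,\kappa]$ leaves each vertex $u$ by an attached edge with exponent $\zeta_u$. When both edges qualify, it tosses a private coin and goes right with probability $(1+v/\kappa)/2$. Whatever $v$ is, its increments are i.i.d.\ with the symmetric law $\bar{\cL}$ of $X_e^{\zeta_u}$.

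Use the time coordinate $\tau=x-y$ and the space coordinate $w=x+y-v_0\tau$, where $v_0$ is the mean change of $x+y$ in one step of a walker of velocity $0$. Each step increases $\tau$ by one. For a walker of velocity $v$, the changes of $w$ are i.i.d.\ with mean $v$ and variance at most $1$.

Fix $\delta\in(0,1)$ and take $m$ from Lemma \ref{comb}. For an even integer $n$ put $T=2mn$ and $D=\kappa T/2$. The \emph{cell} of a site $(i,j)$ is the set of vertices with $\tau=iT$ and $|w-jD|\le D/2$.

\begin{lemma}\label{goodcomb}
There are $n$, a nonempty relatively compact $F\subset G$ and a compact $K\subset G$ containing the identity, with the following property. Take an arc $(i,j)\to(i+1,j')$, a vertex $u$ in the cell of $(i,j)$, and $s\in F$. Then there is an event of probability at least $1-4\delta$ on which a monotone path $\gamma$ joins $u$ to the cell of $(i+1,j')$, has all its increments in $K$, and satisfies $sS(\gamma)\in F$. The event and the path depend only on independent auxiliary randomness and on the environment in $\{iT\le\tau<(i+1)T,\ |w-jD|\le3D/2\}$.
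\end{lemma}

\begin{proof}
Choose $n$ so large that $256\,mT/(n\kappa)^2\le\delta$. Take $F$ from Lemma \ref{comb} with $\alpha=\bar{\cL}^{*n}$ and $\beta_l=\bar{\cL}^{*(T-ln)/2}$, $1\le l\le m$. Choose $K$ with $(m+1)T\,\bar{\cL}(G\setminus K)\le\delta$.

Measure time from $iT$, and put $v=(j'D-w(u))/T$, so that $|v|\le3\kappa/4$. The \emph{spine} is a walker of velocity $v$ that starts at $u$ and runs until time $mn$. For $1\le l\le m$, the $l$th \emph{tooth} is a walker of velocity $v+\kappa/8$ that starts from the spine at time $ln$ and runs until time $T$. Their mean trajectories are
\[
w=w(u)+v\tau\qquad\text{and}\qquad w=w(u)+v\tau+(\tau-ln)\kappa/8 .
\]
For $0\le l\le m$, \emph{part} $l$ consists of the spine steps starting at times in $[ln,(l+1)n)$, if $l<m$, and the steps of the $l$th tooth, if $l>0$. Let $Z_l$ be the set of vertices that, at the starting time of such a step, are at $w$-distance less than $n\kappa/16$ from the corresponding mean trajectory. At equal times, the mean trajectories of different parts are at least $n\kappa/8$ apart. So the sets $Z_l$ are disjoint. They lie in the region given in the statement.

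Run part $l$ in an environment that agrees with the true one on $Z_l$ and is freshly sampled elsewhere. These $m+1$ environments are independent and translation invariant in law. Let $A_l$ be the product along the spine between times $(l-1)n$ and $ln$, and let $B_l$ be the product along the $l$th tooth. These variables satisfy the hypotheses of Lemma \ref{comb}. So, except with probability $2\delta$, some $l$ has $sA_1\cdots A_lB_l\in F$.

Apply Kolmogorov's inequality to each of the $m$ routes from $u$ to the end of a tooth. Except with probability $256\,mT/(n\kappa)^2\le\delta$, all walkers stay at distance less than $n\kappa/16$ from their mean trajectories. They then use only the true environment, and each tooth ends within $T\kappa/8=D/4$ of $w=j'D$. Except with a further probability $\delta$, all their increments lie in $K$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{size}, i]
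First let $\sigma=0$. If $a=0$, the open edges have increment zero and percolate, so $M_c=0$. If $a>0$ and $\eps>0$, then $\Phi(t)=\infty$. If $\eps=0$, step right when $z\le0$ and down otherwise. Then $|z|\le1$ throughout, and \eqref{decomp} gives $M_c\le a\le t$.

Now let $\sigma>0$. Call a site good if both arcs leaving it are good. This depends only on the edges in $\{iL-6r\le x\le(i+1)L+6r,\ |z-jW|\le3W\}$, so the field is $6$-dependent. Apply Lemma \ref{goodarc} with a small absolute constant $\delta$. By \cite{LSS} and comparison with oriented site percolation, with positive probability there is an infinite oriented path of good arcs from $(0,0)$. Let $V_0,V_1,\dots$ be its posts.

Start along any lane from $V_0$ to $V_1$. On reaching $V_i$ with sum $h$, choose a lane to $V_{i+1}$ with $S\le-s/4$ if $h>0$, and with $S\ge s/4$ otherwise. Walk along $V_i$ to this lane and follow it. By (G2)--(G4), the resulting change of $h$ is at most $(K+1)s$ in absolute value; it is nonpositive if $h>0$ and nonnegative otherwise. Hence $|h|\le(K+1)s$ on each arrival, and all partial sums are bounded by $2(K+1)s$.

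The path is self-avoiding. A lane meets its two posts only at its endpoints. The lanes entering and leaving $V_i$ both lie in the band of $V_i$. A common vertex outside $V_i$ would give a path in this band from $V_{i-1}$ to $V_{i+1}$ avoiding $V_i$, contrary to ($*$). All other pairs of pieces have disjoint ranges of $x$.

There are finitely many possible starting vertices, so translation invariance gives $M_c\le2(K+1)s\le4K(K+1)H$. Since $u\log(t/u)\le t$ for $0<u\le t$,
\[
(a+\sigma)\log(t/\sigma)\le2t+a\log^+(a/\sigma).
\]
Together with \eqref{scales} and $\log(1/\eps)\ge\log2$, this shows that $H\le C\Phi(t)$, with $C$ depending only on $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}, ii]
Call a self-avoiding path \emph{admissible} if all its subpaths have $|S|\le t$. Since $t>2M_c$, an infinite admissible path exists with positive probability. Its edges are open, so $\eps<1/2$. We may assume $a>0$ and $\eps>0$, since otherwise $\Phi(t)=t$.

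Let $K$ be a large absolute constant. Put $d=\lceil t/a\rceil$ and, in this proof, $L=\lceil K\eps^{-8d}\rceil$. For $(i,j)\in\Z^2$ define
\begin{align*}
B_{ij}&=\{iL\le x<(i+1)L,\ jd\le z<(j+1)d\},\\
B^*_{ij}&=\{(i-1)L\le x\le(i+2)L,\ (j-3)d\le z\le(j+4)d\}.
\end{align*}
An integer $x$ is a \emph{wall} if all edges of $B^*_{ij}$ between columns $x$ and $x+1$ are closed. Call $(i,j)$ a \emph{trap} if both of the following hold:
\begin{itemize}
\item there are walls in $[(i-1)L,iL)$ and in $[(i+1)L,(i+2)L)$;
\item the sum of $|\xi_e-\mu_e|$ over the open edges of $B^*_{ij}$ is at most $a$.
\end{itemize}

In a trap, an admissible path from $u\in B_{ij}$ cannot leave $B^*_{ij}$. Indeed, as long as it stays in $B^*_{ij}$ it remains between the walls, and \eqref{decomp} gives $|z-z(u)|\le(t+a)/a\le2d$. So all neighbors of its current vertex are still in $B^*_{ij}$. An infinite admissible path therefore yields an infinite $\ell^\infty$-connected set of non-traps.

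A wall involves at most $8d$ edges, and $B^*_{ij}$ has at most $64Ld$ edges. By Markov's inequality and $d\le\eps^{-d}$, the probability of a non-trap is at most
\[
2(1-\eps^{8d})^L+64Ld\,\sigma/a\le2e^{-K}+128K\eps^{-9d}\sigma/a .
\]
If $\sigma/a\le K^{-2}\eps^{9d}$, this is at most $2e^{-K}+128/K$. The field of traps is $7$-dependent. For large $K$, \cite{LSS} and path counting then show that the non-traps almost surely have no infinite component, a contradiction. Hence $\sigma/a>K^{-2}\eps^{9d}$. As $a\le t$ and $ad\le2t$,
\[
\Phi(t)\le t+a(2\log_2K+9d)\le(19+2\log_2K)\,t . \qedhere
\]
\end{proof}

\begin{rem}\label{median}
Take $p_o=p_v=1$, an integer $d\ge2$ and $\sigma=(Kd)^{-2}$. Let $X_e=2d$ with probability $\eps$, and otherwise $X_e=1\pm\sigma$ with equal probabilities. Repeat the last argument with $t=d$ and $L=Kd$, using as walls closed dual paths that cross $B^*_{ij}$ from top to bottom. On each side of $B_{ij}$ there are order $K$ disjoint $d\times10d$ rectangles whose vertical crossings are such walls. At $\eps=1/2$ each is crossed with probability bounded below, by the Russo--Seymour--Welsh theorem \cite{G}. So for a large absolute constant $K$, and $\eps<1/2$ close enough to $1/2$ in terms of $d$, we get $M_c\ge d/2$. Since $\Phi(2)=O(\log d)$, the constants $C_\theta$ must diverge as $\theta\uparrow1/2$.
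\end{rem}

The next proof starts from the known coupling of fair orientations with percolation at $1/2$ (see \cite{McD,Gor}). It gains a strict inequality by comparing pivotal probabilities, in the manner of Aizenman and Grimmett \cite{AG}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume $\|X_e\|_\infty=1$ and fix $\delta>0$. Each increment is $|X_e|$ times an independent fair sign; when $X_e=0$ we toss a coin for the sign. Call the current partial sum $h$ the \emph{height}. A step is \emph{inward} if its sign is $-$ when $h>0$, and $+$ when $h\le0$. A height is \emph{free} if $|h|<\delta$. Let $\mathcal X$ be the support of $|X_e|$, and let $I$ be the intersection of $[-1-\delta,1+\delta]$ with the closed group generated by $\mathcal X$. Inward steps, and arbitrary steps from free heights, preserve $I$.

\emph{Step 1: reaching a free height.} There are $k$ and $c>0$ such that, from any $h\in I$, a sequence of $k$ inward steps with independent lengths distributed as $|X_e|$ visits a free height with probability at least $c$. The starting height counts as visited.

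To see this, choose nonzero $x_i\in\pm\mathcal X$ with $|h+\sum x_i|<\delta$. As in \cite[Lemma 4]{DP}, add them one at a time, taking an inward term as long as one remains. When none remains, the unused terms can only increase the absolute value, so the current height is free. An inward step of length $x$ maps $|h|$ to $\big||h|-x\big|$, which is continuous in $(h,x)$. So the probability of reaching a free height in this many steps is bounded below near $h$. The claim follows by compactness of $I$.

\emph{Step 2: an exploration.} Grow a tree from $O$ by depth-first search, with heights given by the sums along the tree. At each step take the most recently added vertex that has an unexamined edge leading out of the tree, and examine the first such edge in a fixed order. Accept it if it is inward. If it is outward and starts from a free height, accept it with probability $1/2$. Otherwise reject it. Stop when no edge is available, or when the tree reaches the boundary $\partial$ of $[-n,n]^2$. Call the latter event success, and let $P_n$ be its probability.

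Fix $\eta\in(0,1/4]$. After $j$ examinations, consider an auxiliary percolation with parameter $1/2+\eta$ on the unexamined edges. Let $V_j$ be the probability that it joins the tree to $\partial$, and let $\Delta_j$ be the probability that the next edge $e_j$ is pivotal for this event. Let $f_j$ indicate that $e_j$ starts from a free height, and let $g_j$ indicate that the $j$th examination brings success. After stopping, set $\Delta_j=f_j=0$. The edge $e_j$ is accepted with conditional probability $1/2+f_j/4$, and the final value of $V_j$ is the indicator of success. Hence
\begin{equation}\label{tele}
P_n=V_0+\sum_j\E\big[(f_j/4-\eta)\Delta_j\big].
\end{equation}

\emph{Step 3: comparing pivotal probabilities.} Put $J=3k+3$ and $c'=c\,3^{-k-1}4^{-2J}$, and let $\mathcal F_j$ be the history of the first $j$ examinations. We claim that
\begin{equation}\label{local}
c'\Delta_j\le\E\Big[\sum_{l=j+1}^{j+J}(f_l\Delta_l+g_l)\ \Big|\ \mathcal F_j\Big].
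\end{equation}
If $e_j$ is pivotal, its outer endpoint $u_0$ is joined to $\partial$ by an open self-avoiding path outside the tree. Truncate this path after $k+1$ steps, or on hitting $\partial$ if that comes earlier. There are at most $3^{k+1}$ possible truncations. Fix one, $\pi=(u_0,u_1,\dots)$, such that with probability at least $3^{-k-1}\Delta_j$ the edge $e_j$ is pivotal and such a path begins with $\pi$. Call this auxiliary event $E_\pi$.

Now ask the search to follow $e_j$ and $\pi$ by inward steps, rejecting every other edge it examines on the way. Each required outcome has conditional probability at least $1/4$, whatever the lengths $|X_e|$ are. If $\pi$ has at most $k$ steps, this brings success within $J$ examinations, and \eqref{local} follows.

Otherwise, by Step 1, with probability at least $c\,4^{-J}$ the search follows $\pi$ to a vertex $u_i$ of free height, with $i\le k$, and $e_l=\{u_i,u_{i+1}\}$ for some $l\in[j+1,j+J]$. Take a configuration in $E_\pi$ and close all unexamined edges at $u_0,\dots,u_i$ other than $e_l$. There are at most $J$ of them, and closing them makes $e_l$ pivotal for the new tree. Thus $\Delta_l\ge4^{-J}3^{-k-1}\Delta_j$, which proves \eqref{local}.

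Take $\eta=c'/(4J)$. Summing \eqref{local} over $j$ gives
\[
\eta\sum_j\E\Delta_j\le\frac14\sum_j\E[f_j\Delta_j]+\frac14P_n .
\]
By \eqref{tele}, $P_n\ge4V_0/5$. This is bounded below uniformly in $n$, since $1/2+\eta$ is supercritical. By K\"onig's lemma, with positive probability some path of $\Gamma_O$ has all its partial sums in $I$. So $M_c\le1+\delta$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
i. Apply Lemma \ref{goodcomb} with a small absolute constant $\delta$, and fix $s_0\in F$. We explore the sites $(i,j)$ in order of increasing $i$. A \emph{reached} site carries a monotone path $\gamma$ from $O$ to its cell, with $s_0S(\gamma)\in F$. The site $(0,0)$ is reached and carries the empty path.

At a reached site, apply Lemma \ref{goodcomb} to both outgoing arcs, starting from the endpoint of $\gamma$ and the element $s_0S(\gamma)$. Call the site good if both events occur. In that case both successors are reached. Each reached successor keeps one of the extended paths offered to it, chosen by a fixed rule. Declare unreached sites good.

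The exploration before stage $i$ uses only the environment at times $\tau<iT$. Conditionally on it, the good sites of stage $i$ form a $2$-dependent field with means at least $1-8\delta$. Applying \cite{LSS} at each stage, we find that the good sites dominate a supercritical oriented site percolation. So with positive probability sites are reached at every stage. All partial products of the paths they carry lie in the relatively compact set $s_0^{-1}FK^T$. K\"onig's lemma gives an infinite monotone path with the same property.

ii. Let $\nu$ be a symmetric law on $G$ with full support. Since $G$ is not amenable, the operator $f\mapsto\int f(\,\cdot\,g)\,\nu(dg)$ on $L^2(\lambda)$ has norm less than $1$. This is Kesten's criterion, in the form proved for locally compact groups in \cite{DG,BC}. Let $\cL$ be a convolution power of $\nu$ whose operator has norm at most $1/5$. As $\cL$ is symmetric, the increments along a fixed self-avoiding path $\gamma$ are i.i.d.\ with law $\cL$, for all $p_o,p_v$. For compact sets $K$ and $V$ with $\lambda(V)>0$,
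\[
\lambda(V)\,\mP(S_n(\gamma)\in K)\le\int_V\mP(sS_n(\gamma)\in VK)\,\lambda(ds)\le5^{-n}\sqrt{\lambda(V)\lambda(VK)} .
\]
There are at most $4^n$ paths of length $n$ from $O$. So almost surely no path of $\Gamma_O$ keeps its products in $K$. It remains to let $K$ run through a sequence of compact sets whose interiors increase to $G$.

iii. Let $X_e=(1,U_e)$ with $U_e$ uniform on $\{0,1\}$. The first coordinate of the sum along a path from $O$ to $(x,y)$ is $x+y$. Suppose a path of $\Gamma_O$ has both coordinates of its sums bounded by an integer $M$. Then it stays in the strip $|x+y|\le M$, and $|x|\to\infty$ along it. Almost surely the strip contains, on both sides of $O$, a portion $x_0\le x\le x_0+2M+1$ in which $U_e=1$ on all horizontal edges and $U_e=0$ on all vertical ones. The path must cross one of these portions. During the crossing the second coordinate of its sum changes by $2M+1$, a contradiction.
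\end{proof}

\end{document}
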